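\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{properties}[theorem]{Properties}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
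\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Degeneration for log toroidal families]{Hodge--de Rham degeneration for log toroidal families over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Felten, Filip and Ruddat that the Hodge--de Rham spectral sequence of a proper log toroidal family degenerates over any base of characteristic zero, and we show that its Hodge sheaves are locally free. The method also applies to many degenerations of surfaces with non-toroidal log singularities.
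\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about the Hodge cohomology of families with log singularities. Let $f\colon X\to S$ be a proper flat family which is log smooth and saturated on an open subset $j\colon U\to X$ with complement of relative codimension at least two. Its reflexive log de Rham complex $W^\bullet_{X/S}:=j_*\Omega^\bullet_{U/S}$ gives a spectral sequence
\begin{equation}\label{eq:ss}
E_1^{pq}=R^qf_*W^p_{X/S}\Longrightarrow R^{p+q}f_*W^\bullet_{X/S}.
\end{equation}
We ask when \eqref{eq:ss} degenerates at $E_1$ with locally free terms. These two properties are the Hodge-theoretic input for the smoothing and unobstructedness theorems for degenerate Calabi--Yau varieties in \cite{FFR} and \cite{Fel}.

In characteristic zero, Deligne established both properties for smooth families \cite{Del68}. Log smooth families were treated by Steenbrink \cite{St76}, Kato \cite{Kat}, and Illusie--Kato--Nakayama \cite{IKN}. Degenerations that occur in practice are often not log smooth: the pencil spanned by a general quartic surface and the coordinate tetrahedron has $24$ points of the form $xy=tw$. Such singularities, studied by Gross--Siebert \cite{GS} and Nakayama--Ogus \cite{NO}, led Felten, Filip and Ruddat to the notion of a \emph{log toroidal family}. They proved that \eqref{eq:ss} degenerates for these families over a log point and over $\Spec(\N\to\C[t]/(t^{m+1}))$ \cite[Theorems 1.9, 1.10]{FFR}. Following their Theorem 1.9, they conjectured that it degenerates over an arbitrary base of characteristic zero.

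They also point out that the passage from one parameter to several in \cite[p.~404]{KN} is flawed, and that this affects the base change theorem \cite[Theorem 4.1]{GS}. Felten's monograph \cite{Fel} covers one-parameter degenerations, and it has freeness results for deformations that follow a prescribed system of local models. To our knowledge, the conjecture has remained open in general.
\vspace{0.1in}

Section~\ref{sec:toroidal} recalls log toroidal families and puts their local models over an Artinian base in a normal form. These models need not glue over any larger base, so we compare the family directly with its closed fibre $X_0$.

This is done in Section~\ref{sec:exp}. Using the sections of the log structure that are defined outside codimension two, we form a Koszul complex $\cK$ of sheaves of $\Q$-vector spaces on $X_0$. It maps to the de Rham complex of the whole family, while its cohomology sheaves can be read off from $X_0$. For a log toroidal family of complex spaces over any Artinian local $\C$-algebra $A$, Theorem~\ref{thm:constant} gives a quasi-isomorphism
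\[
\cK\otimes_\Q A\xrightarrow{\ \simeq\ }W^\bullet_{X/S}.
\]
Hence de Rham cohomology is free over $A$. For coherent log structures, the Koszul complex of the exponential map is due to Steenbrink \cite{St95}; see also Achinger--Ogus \cite{AO}. The idea of lifting cohomology classes by factoring through a topological complex is that of Deligne \cite{Del68} and Du Bois--Jarraud \cite{DJ}.
\vspace{0.1in}

Section~\ref{sec:applications} contains two applications. The main one is Theorem~\ref{thm:main}, which settles the conjecture: for every proper log toroidal family over a Noetherian fs log scheme of characteristic zero, \eqref{eq:ss} degenerates at $E_1$, and the sheaves $R^qf_*W^p_{X/S}$ are locally free and commute with base change. We use the theorem of \cite{FFR} over a log point as an input.

The second application leaves the toroidal setting. Felten and Zach \cite{FZ} verified these properties by computer for many degenerations of surfaces with non-toroidal log singularities, and asked which classes of non-toroidal log singularities guarantee them. Theorem~\ref{thm:surfaces} supplies such classes in relative dimension two. For instance, it applies whenever the central fibre has normal crossings and the total space has isolated singularities, provided that no triple point has type $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. We do not classify all the classes in their question.

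\subsection*{Convention}
Log structures are taken in the \'etale topology on schemes and in the classical topology on complex spaces. We follow \cite{Ogu} for log geometry, and $\Omega^\bullet$ always denotes log differentials. For a morphism $Y\to S$ of fs log spaces, we put $\ol{\cM}{}^{\gp}_{Y/S}:=\ol{\cM}{}^{\gp}_Y/\ol{\cM}{}^{\gp}_S$. An open subset of a space over $S$ is \emph{big} if its complement has codimension at least two in every fibre.

\section{Log toroidal families}\label{sec:toroidal}

In this section we describe the local models and their differential forms. The definitions are those of \cite[\S\S2--4]{FFR}.

\begin{definition}
Let $S$ be a Noetherian fs log scheme. A \emph{generically log smooth family} over $S$ consists of a flat morphism of finite type $f\colon X\to S$ with Cohen--Macaulay fibres, a big open subset $j\colon U\to X$, and an fs log structure on $U$ together with a log smooth saturated morphism $U\to S$ over $f$. We put $W^p_{X/S}:=j_*\Omega^p_{U/S}$.
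\end{definition}

Functions on a big open subset extend uniquely to $X$ \cite[Lemma 2.3]{FFR}. Hence $W^\bullet_{X/S}$ is unchanged if $U$ is replaced by a smaller big open subset.

\begin{definition}
For $f$ proper, we say as in \cite{FZ} that $W^\bullet_{X/S}$ is \emph{cohomologically flat as a filtered complex}, or \emph{cffc}, if the following hold:
\begin{enumerate}[(i)]
\item Each $W^p_{X/S}$ is flat over $S$.
\item Each $R^qf_*W^p_{X/S}$ is finite locally free and commutes with arbitrary base change.
\item The spectral sequence \eqref{eq:ss} degenerates at $E_1$.
\end{enumerate}
\end{definition}

We need two standard facts about a log smooth saturated morphism $Y\to S$ and a geometric point $y$ over $s$. First, $\ol{\cM}{}^{\gp}_{S,s}\to\ol{\cM}{}^{\gp}_{Y,y}$ is injective with torsion free cokernel \cite[\S I.4.8]{Ogu}. Second, there is a residue map
\begin{equation}\label{eq:res}
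\res_y\colon \Omega^1_{Y/S}\otimes\kappa(y)\longrightarrow \kappa(y)\otimes_\Z\ol{\cM}{}^{\gp}_{Y/S,y}.
\end{equation}
It sends $\dlog g$ to the class of $g$ and kills the differentials of functions.

\begin{definition}
A \emph{toroidal datum} $(Q\subset P,\fH)$ is an injective saturated homomorphism of sharp toric monoids together with a set $\fH$ of facets of $P$, each containing $Q$. Given a chart $Q\to\cM_S$, its \emph{model} is
\[
L:=S\times_{\Spec\Z[Q]}\Spec\Z[P].
\]
We write $L^{\tor}$ for $L$ with the log structure defined by $P$. For $H\in\fH$, let $D_H\subset L$ be cut out by the monomials $z^a$ with $a\notin H$. We equip $L$ with the subsheaf $\cM_L\subset\cM_{L^{\tor}}$ whose stalk at $y$ consists of the sections with class in the image of $H$, for all $H\in\fH$ such that $y\in D_H$.
\end{definition}

In \cite{FFR}, one records instead the facets outside $\fH$, and $\cM_L$ is the pullback of the divisorial log structure that they define. Put
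\[
V:=(P^{\gp}/Q^{\gp})\otimes\Q,\qquad V_H:=(H^{\gp}/Q^{\gp})\otimes\Q .
\]

\begin{properties}\label{properties}
Suppose that $S=\Spec R$ is a $\Q$-scheme. We recall the following from \cite[\S3]{FFR} and \cite[\S I.4.8]{Ogu}.
\begin{enumerate}[(i)]
\item There is a union $E$ of faces of $P$ such that addition $E\times Q\to P$ is bijective. Thus $E$ injects into the lattice $P^{\gp}/Q^{\gp}$, and $\Gamma(L,\cO_L)=\bigoplus_{e\in E}Rz^e$.
\item The morphism $L^{\tor}\to S$ is log smooth and saturated. One has $\Omega^p_{L^{\tor}/S}=\cO_L\otimes\bigwedge^pV$ and $d(z^a\otimes v)=z^a\otimes(a\wedge v)$.
\item The scheme $D_H$ is the model of $Q\subset H$. It is flat over $S$, and its fibres are reduced and of pure codimension one in those of $L$.
\item On a big open subset $U_L\subset L$, the $D_H$ are disjoint, and along $D_H$ the log scheme $L$ is locally the product of $D_H^{\tor}$ with $\A^1$, the latter carrying the trivial log structure.
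\end{enumerate}
In particular, $(L,U_L)$ is a generically log smooth family.
\end{properties}

\begin{definition}
A generically log smooth family $X\to S$ is \emph{log toroidal} if, \'etale locally on $X$ and $S$, there are a chart $Q\to\cM_S$, a toroidal datum with model $L$, and an \'etale $S$-morphism $X\to L$ together with an isomorphism over $S$ between the two log structures on a big open subset. We call this a \emph{local model}.
\end{definition}

\begin{example}
The family $xy=tw$ over the $t$-line, with the log structure given by $t=0$, is the model of a toroidal datum with $Q=\N$. Here $\fH$ consists of the two facets that define $\{x=w=0\}$ and $\{y=w=0\}$. The log structure has no chart at the origin.
\end{example}

The next lemma is contained in \cite[\S\S7, 8]{FFR}. We give the proof because we also need it for complex spaces.

\begin{lemma}\label{lem:forms}
For a model $L$ over a Noetherian $\Q$-algebra $R$, we have
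\begin{equation}\label{eq:kernel}
W^p_{L/S}=\ker\Big(\cO_L\otimes{\textstyle\bigwedge^p}V\longrightarrow\bigoplus_{H\in\fH}\cO_{D_H}\otimes\big({\textstyle\bigwedge^p}V/{\textstyle\bigwedge^p}V_H\big)\Big).
\end{equation}
For every log toroidal family over a Noetherian $\Q$-scheme $S$, the sheaves $W^p_{X/S}$ are flat over $S$ and commute with strict Noetherian base change.
\end{lemma}

\begin{proof}
Let $W'$ be the kernel in \eqref{eq:kernel}. It agrees with $\Omega^p_{L/S}$ on $U_L$ by Properties~\ref{properties}(iv). Sections of $\cO_L$ extend uniquely from $U_L$. By Properties~\ref{properties}(iii), no nonzero section of $\cO_{D_H}$ is supported outside $U_L$. Hence $W'=j_*j^*W'$, which proves \eqref{eq:kernel}.

The map in \eqref{eq:kernel} is diagonal in the basis $(z^e)_{e\in E}$. Therefore
\[
\Gamma(L,W^p_{L/S})=\bigoplus_{e\in E}Rz^e\otimes_\Q{\textstyle\bigwedge^p}\Big(\bigcap_{H\in\fH,\ e\in H}V_H\Big).
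\]
This module is free, and its formation commutes with any change of $R$. The last assertion can be checked on local models.
\end{proof}

The chart of $S$ in a local model is allowed to vary with the point of $X$. Over an Artinian base, one chart suffices; compare the remarks on local models in \cite[\S1]{FZ}.

\begin{definition}
Let $A$ be an Artinian local $\C$-algebra with residue field $\C$, and let $S=\Spec A$ carry an fs log structure. Fix a chart $Q\to\cM_S$ which induces an isomorphism $Q\cong\ol{\cM}_S$. A local model is \emph{centred at} a closed point $x\in X$ if it uses this chart and maps $x$ to the origin of $L$, where all $z^a$ with $a\neq0$ vanish.
\end{definition}

\begin{lemma}\label{lem:centred}
A log toroidal family over $S=\Spec A$ has a centred local model at every closed point.
\end{lemma}

\begin{proof}
Start from any local model $L'$, with datum $(Q'\subset P',\fH')$, and write $x$ also for the image of the point in $L'$. Let $\ol P$ be the stalk of $\ol{\cM}_{L'^{\tor}}$ at $x$. The map $Q\to\ol P$ is injective and saturated, and $\ol P{}^{\gp}/Q^{\gp}$ is free. So the chart of $S$ extends to a section $\ol P{}^{\gp}\to\cM^{\gp}_{L'^{\tor},x}$ of the projection. This gives a chart near $x$, and hence a strict $S$-morphism
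\[
L'^{\tor}\longrightarrow \ol L:=S\times_{\Spec\Z[Q]}\Spec\Z[\ol P]
\]
which sends $x$ to the origin.

Both sides are log smooth over $S$. The induced map on log differentials is injective on the fibres at $x$, since \eqref{eq:res} is a left inverse. The morphism is therefore log smooth near $x$, and being strict, it is smooth \cite[(3.8), (3.12)]{Kat}. Relative coordinates vanishing at $x$ give an \'etale morphism to $\ol L\times\A^r$. This is the scheme $L$ attached to $Q\subset P:=\ol P\oplus\N^r$.

Shrink $L'$ so that it meets only those $D_H$, $H\in\fH'$, which pass through $x$. These $H$ determine facets $\ol H$ of $\ol P$ containing $Q$. Let $\fH$ consist of the facets $\ol H\oplus\N^r$ and the $r$ facets that contain $\ol P$. Then $\cM_{L'}$ and the pullback of $\cM_L$ are the same subsheaf of the pullback of the log structure of $\ol L$. Composing with the given local model proves the lemma.
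\end{proof}

\section{The exponential complex}\label{sec:exp}

We now work with complex spaces. Our goal is Theorem~\ref{thm:constant}, which says that the de Rham complex of a log toroidal family over an Artinian base is constant. With a view to Section~\ref{subsec:surfaces}, we allow two kinds of bases:
\begin{enumerate}
\item[(A)] $S=\Spec A$ is an Artinian fs log point with residue field $\C$, as above.
\item[(B)] $S$ is a disc with coordinate $t$ and the log structure given by $t=0$.
\end{enumerate}
Let $X\to S$ be a flat morphism of complex spaces with Cohen--Macaulay fibres. Let $U\subset X$ be a big open subset with analytic complement, which is log smooth and saturated over $S$. We write $U_0\subset X_0$ for the fibres over the closed point $S_0$. In case (B), we assume that the log structure of $U$ is trivial outside $U_0$. We put
\[
W^\bullet_{X/S}:=j_*\Omega^\bullet_{U/S},\qquad W^\bullet_{X_0}:=j_*\Omega^\bullet_{U_0/S_0},
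\]
and we restrict all sheaves on $X$ to the topological space $X_0$.

A closed analytic subset of an open subset of $X$ is \emph{small} if it meets $X_0$ in codimension at least two. Since $X$ and $X_0$ are Cohen--Macaulay, holomorphic functions on either space extend uniquely across small subsets near $X_0$ \cite[Theorem II.3.6]{BS}. In particular, removing a small subset from a connected open subset of $X_0$ leaves it connected.

Let $\Gamma\subset\cM^{\gp}_{S}$ be the image of $Q^{\gp}$ in case (A), and $t^\Z$ in case (B). It maps isomorphically to $\ol{\cM}{}^{\gp}_{S_0}$.

\begin{definition}
Let $\widetilde{\cG}$ be the sheaf on $X_0$ of germs of sections of $\cM_U^{\gp}$ defined outside some small subset. We put
\[
\cG:=(\widetilde{\cG}/\Gamma)\otimes\Q,\qquad \cL:=\operatorname{coker}(\exp\colon\cO_X\to\cG).
\]
The \emph{exponential complex} is the sheaf of commutative differential graded $\Q$-algebras
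\[
\cK:=\Sym_\Q(\cO_X)/([2\pi\ii]-1)\otimes_\Q{\textstyle\bigwedge_\Q^\bullet}\,\cG .
\]
Here $[h]$ denotes the generator of degree zero attached to $h\in\cO_X$, the sheaf $\cG$ is in degree one, and the differential is given by $d[h]=\exp(h)$ and $d\cG=0$.
\end{definition}

The forms $\dlog g$ extend across small subsets, and they vanish for $g\in\Gamma$. We obtain morphisms of differential graded algebras
\begin{equation}\label{eq:psi}
\psi\colon\cK\longrightarrow W^\bullet_{X/S},\qquad [h]\longmapsto\frac{h}{2\pi\ii},\qquad g\longmapsto\frac{\dlog g}{2\pi\ii},
\end{equation}
and, by restriction,
\[
\psi_0\colon\cK_\C:=\cK\otimes_\Q\C\longrightarrow W^\bullet_{X_0}.
\]

\begin{lemma}\label{lem:koszul}
For $x\in X_0$, the algebra $H^*(\cK_x)$ is the exterior algebra on $\cL_x$.
\end{lemma}

\begin{proof}
Since $\Gamma$ injects into $\ol{\cM}{}^{\gp}_U$ along $U_0$, it meets $\cO_X^*$ trivially. Hence the kernel of $\exp\colon\cO_{X,x}\to\cG_x$ is $2\pi\ii\Q$. Choose decompositions of $\Q$-vector spaces
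\[
\cO_{X,x}=2\pi\ii\Q\oplus N,\qquad \cG_x=\exp(N)\oplus\cL_x .
\]
Then $\cK_x$ is the tensor product of $\bigwedge^\bullet\cL_x$, with zero differential, and the polynomial de Rham complex $\Sym(N)\otimes\bigwedge^\bullet N$. The latter is a resolution of $\Q$.
\end{proof}

\begin{lemma}\label{lem:injective}
The morphism $\psi_0$ is bijective on $\cH^0$ and injective on $\cH^1$.
\end{lemma}

\begin{proof}
The space $X_0$ is reduced, because it is Cohen--Macaulay and $U_0\to S_0$ is log smooth and saturated. Hence $\cH^0(W^\bullet_{X_0})=\C$.

Let $g_1,\dots,g_n\in\widetilde{\cG}_x$ have linearly independent classes in $\cL_x$. Suppose that $\sum c_i\dlog g_i$ is exact on $X_0$ near $x$ for some nonzero $(c_i)\in\C^n$. Choose a neighbourhood $B$ of $x$ in $X$, with $B\cap X_0$ connected, on which this holds. We may assume that all $g_i$ are defined on the complement $B'\subset B\cap U$ of a small subset. Applying \eqref{eq:res}, we find
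\[
\sum c_i\otimes\ol{g_i}=0\quad\text{in }\C\otimes\ol{\cM}{}^{\gp}_{U/S,y}\quad\text{for all }y\in B'\cap X_0 .
\]
These are linear equations in $(c_i)$ with rational coefficients. They therefore have a nonzero integral solution $(n_i)$. Put $g:=\prod g_i^{n_i}$.

As the groups $\ol{\cM}{}^{\gp}_{U/S,y}$ are torsion free, the class of $g$ along $B'\cap X_0$ is a section of the constant subsheaf $\Gamma\subset\ol{\cM}{}^{\gp}_U$. Since $B'\cap X_0$ is connected, this section is a single element $\gamma\in\Gamma$. The log structure is trivial off $X_0$, so $g\gamma^{-1}$ is an invertible function on $B'$. It extends, together with its inverse, to a neighbourhood of $x$, where it has a logarithm. Thus $g$ is zero in $\cL_x$, a contradiction.
\end{proof}

\begin{definition}\label{def:exptype}
A point $x\in X_0$ is \emph{of exponential type} if $\psi_0$ is surjective on $\cH^1$ at $x$. Explicitly, every closed germ of $W^1_{X_0}$ at $x$ is the sum of an exact germ and a $\C$-linear combination of forms $\dlog g$ with $g\in\widetilde{\cG}_x$.
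\end{definition}

Centred local models are defined for complex spaces as for schemes, with local isomorphisms in place of \'etale morphisms. In case (B), we use the chart $\N\to\cM_S$ given by $t$. The proof of \eqref{eq:kernel} applies to the analytification of a model. It shows that the analytic sheaves $W^p$ are the analytifications of the algebraic ones.

The computation of local cohomology in the next proof is of the kind made in \cite{Dan} and \cite[\S7]{FFR}. Averaging over a compact torus takes care of convergence.

\begin{proposition}[Poincar\'e lemma]\label{prop:poincare}
If $X\to S$ has a local model centred at $x$, then $\psi_0$ is a quasi-isomorphism at $x$. In particular, $x$ is of exponential type.
\end{proposition}

\begin{proof}
We may assume that $X$ is the model of $(Q\subset P,\fH)$ and that $x$ is the origin. Put $V_0:=\bigcap_{H\in\fH}V_H$, which is $V$ if $\fH$ is empty.

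The compact torus $T:=\Hom(P^{\gp}/Q^{\gp},S^1)$ acts on $X_0$, and we let it act trivially on $V$. By \eqref{eq:kernel}, it acts on the subcomplex $W^\bullet_{X_0}\subset\cO_{X_0}\otimes\bigwedge^\bullet V$. Embed $X_0$ in an affine space by monomials. Polydiscs then cut out a basis of $T$-stable neighbourhoods $B$ of $x$.

Let $\xi\in\Hom(P^{\gp}/Q^{\gp},\Z)$, and let $\rho_\theta$, for $\theta\in\mathbb{R}/\Z$, be the corresponding circle action. The contraction $\iota_\xi$ preserves each $\bigwedge^\bullet V_H$, and hence $W^\bullet_{X_0}$. By Properties~\ref{properties}(ii),
\[
\frac{d}{d\theta}\rho_\theta^*\omega=2\pi\ii\,\rho_\theta^*(d\iota_\xi+\iota_\xi d)\omega .
\]
For $\omega\in W^\bullet_{X_0}(B)$, integration by parts gives
\[
\int_0^1\rho_\theta^*\omega\,d\theta-\omega=(d\sigma+\sigma d)\omega,\qquad\text{where }\ \sigma(\omega):=2\pi\ii\int_0^1(1-\theta)\,\rho_\theta^*\iota_\xi\omega\,d\theta .
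\]
The integrals can be computed on holomorphic extensions to the polydisc, and they preserve the conditions \eqref{eq:kernel}. Let $\xi$ run through a basis. We conclude that averaging over $T$ is homotopic to the identity, so $W^\bullet_{X_0,x}$ is quasi-isomorphic to its subcomplex of $T$-invariants.

By Properties~\ref{properties}(i), the torus acts on $z^e$ by a nontrivial character for every nonzero $e\in E$. Hence an invariant germ of a function that vanishes at $x$ lies in every power of the maximal ideal, and is zero. All $D_H$ pass through $x$, so \eqref{eq:kernel} shows that the invariant forms are $\C\otimes\bigwedge^\bullet V_0$, with zero differential. Thus
\begin{equation}\label{eq:localcoh}
H^*(W^\bullet_{X_0,x})=\C\otimes{\textstyle\bigwedge^*}V_0
\end{equation}
as algebras.

Let $a\in P^{\gp}$ lie in $H^{\gp}$ for every $H\in\fH$. By Properties~\ref{properties}(iv), $z^a$ is a section of $\cM_L^{\gp}$ on $U_L$. It therefore defines an element of $\widetilde{\cG}_x$, and $\dlog z^a=1\otimes a$. These forms span $\C\otimes V_0$, so $\psi_0$ is surjective on $H^1$ at $x$. It is bijective on $H^1$ by Lemma~\ref{lem:injective}. By Lemma~\ref{lem:koszul} and \eqref{eq:localcoh}, both cohomology algebras are exterior algebras on their parts of degree one. Hence $\psi_0$ is bijective in all degrees.
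\end{proof}

In case (A), we call $X\to S$ an \emph{analytic log toroidal family} if it has a centred local model at every point. By Lemma~\ref{lem:centred}, the analytification of a log toroidal family over $S$ has this property.

\begin{theorem}[Constancy of the de Rham complex]\label{thm:constant}
Let $X\to S=\Spec A$ be an analytic log toroidal family. Then \eqref{eq:psi} induces a quasi-isomorphism $\cK\otimes_\Q A\to W^\bullet_{X/S}$. In particular, there are isomorphisms of $A$-modules
\[
\HH^n(X,W^\bullet_{X/S})\cong\HH^n(X_0,W^\bullet_{X_0})\otimes_\C A
\]
for all $n\geq0$.
\end{theorem}

\begin{proof}
Filter both complexes by the powers of the maximal ideal $\fm\subset A$. By Lemma~\ref{lem:forms}, the stalks of $W^p_{X/S}$ are flat over $A$, and $W^p_{X/S}\otimes_A\C=W^p_{X_0}$. The map on the $k$-th graded pieces is therefore $\psi_0\otimes_\C\fm^k/\fm^{k+1}$. This is a quasi-isomorphism by Proposition~\ref{prop:poincare}, and the filtration is finite.

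For the last assertion, note that $\cK\otimes_\Q A=\cK_\C\otimes_\C A$ and that $A$ has finite dimension over $\C$.
\end{proof}

We combine this with Deligne's count of lengths \cite[Th\'eor\`eme 5.5]{Del68}.

\begin{corollary}\label{cor:count}
Let $X\to\Spec A$ be an analytic log toroidal family with $X$ compact. Suppose that the Hodge--de Rham spectral sequence of $W^\bullet_{X_0}$ degenerates at $E_1$. Then so does that of $W^\bullet_{X/S}$, and each $R\Gamma(X,W^p_{X/S})$ is represented by a complex of finite free $A$-modules with zero differential.
\end{corollary}

\begin{proof}
Put $h^{pq}:=\dim H^q(X_0,W^p_{X_0})$, and write $\ell$ for the length of an $A$-module. By flatness and base change, $R\Gamma(X,W^p_{X/S})$ is represented by a minimal complex of free modules, whose term in degree $q$ has rank $h^{pq}$. Hence
\[
\ell\big(H^q(X,W^p_{X/S})\big)\leq\ell(A)\,h^{pq},
\]
with equality for all $q$ exactly when the differential of this complex vanishes. Theorem~\ref{thm:constant} and the hypothesis give
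\[
\ell(A)\sum_{p+q=n}h^{pq}=\ell\big(\HH^n(X,W^\bullet_{X/S})\big)\leq\sum_{p+q=n}\ell\big(H^q(X,W^p_{X/S})\big)\leq\ell(A)\sum_{p+q=n}h^{pq}.
\]
Both inequalities are thus equalities for every $n$. The first gives the degeneration, and the second gives the remaining assertion.
\end{proof}

\section{Cohomologically flat families}\label{sec:applications}

We apply the exponential complex first to log toroidal families, and then to degenerations of surfaces with other log singularities.

\subsection{Log toroidal families over a Noetherian base}

The following theorem proves the conjecture of Felten, Filip and Ruddat.

\begin{theorem}[Degeneration over an arbitrary base]\label{thm:main}
Let $S$ be a Noetherian fs log scheme over $\Q$, and let $f\colon X\to S$ be a proper log toroidal family. Then $W^\bullet_{X/S}$ is cffc. In particular, \eqref{eq:ss} degenerates at $E_1$, and the sheaves $R^qf_*W^p_{X/S}$ and $R^nf_*W^\bullet_{X/S}$ are finite locally free.
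\end{theorem}

We rely on the case of a log point.

\begin{theorem}[{\cite[Theorem 1.9]{FFR}}]\label{thm:FFR}
Let $k$ be a field of characteristic zero, $Q$ a sharp toric monoid, and $S_0=\Spec(Q\to k)$ the associated log point. Let $X_0\to S_0$ be a proper log toroidal family which is covered by local models for the chart $Q\to\cM_{S_0}$. Then \eqref{eq:ss} degenerates at $E_1$.
\end{theorem}

\begin{lemma}\label{lem:artin}
Theorem~\ref{thm:main} holds when $S=\Spec A$ and $A$ is an Artinian local ring with algebraically closed residue field.
\end{lemma}

\begin{proof}
Choose a coefficient field $k\subset A$. The log scheme $S$, the family, and finitely many local models covering $X$ are all defined over a finitely generated subfield of $k$. Its algebraic closure embeds in $\C$. As in the proof of Corollary~\ref{cor:count}, the conclusion amounts to equalities between lengths of cohomology modules. These are unaffected by extension of the ground field, so we may assume $k=\C$.

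By Lemma~\ref{lem:centred}, the family has centred local models. Hence Theorem~\ref{thm:FFR} applies to its closed fibre, and Corollary~\ref{cor:count} applies to its analytification. By GAGA, the algebraic and analytic spectral sequences agree from $E_1$ on, both for $X$ and for $X_0$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sheaves $W^p_{X/S}$ are flat by Lemma~\ref{lem:forms}. The other assertions are local on $S$, so let $(R,\fm,\kappa)$ be one of its local rings. For $n\geq1$, choose a coefficient field of $R/\fm^n$ and put
\[
A_n:=(R/\fm^n)\otimes_\kappa\ol\kappa .
\]
The local homomorphisms $R\to A_n$ are jointly injective by Krull's intersection theorem. Give $\Spec A_n$ the log structure pulled back from $S$. The base change $X_n$ of $X$ is log toroidal, and by Lemma~\ref{lem:forms} its sheaves $W^p$ are the pullbacks of those of $X$.

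The perfect complex $R\Gamma(X_R,W^p_{X/S})$ is represented by a minimal complex $C^\bullet$ of finite free $R$-modules. Then $C^\bullet\otimes_RA_n$ is a minimal complex representing $R\Gamma(X_n,W^p)$. Its differential vanishes by Lemma~\ref{lem:artin}. This holds for all $n$, so the differential of $C^\bullet$ vanishes. Hence the sheaves $R^qf_*W^p_{X/S}$ are locally free and commute with arbitrary base change.

Suppose inductively that the differentials $d_1,\dots,d_{r-1}$ of \eqref{eq:ss} vanish over $R$. Then $d_r$ is a map between finite free $R$-modules. Its base change to $A_n$ is the differential $d_r$ for $X_n$, which vanishes by Lemma~\ref{lem:artin}. Thus $d_r=0$. Finally, $R^nf_*W^\bullet_{X/S}$ is an iterated extension of locally free sheaves.
\end{proof}

\begin{remark}
One cannot deduce Theorem~\ref{thm:main} formally from the case of the rings $\C[t]/(t^{m+1})$. Take $A=\C[u,v]/(u^2,v^2)$. Every homomorphism of $\C$-algebras $A\to\C[t]/(t^{m+1})$ kills $uv$. So the module $A/(uv)$ becomes free after each such base change, although it is not free.
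\end{remark}

\subsection{Degenerations of surfaces}\label{subsec:surfaces}

Let $S$ be a smooth complex curve with a point $0$ and a local parameter $t$. Let $f\colon X\to S$ be a flat projective morphism with fibres of pure dimension two, which is smooth over $S-\{0\}$. We assume that $X_0$ is semi-log canonical, and we give $X$ and $S$ the divisorial log structures of $X_0$ and $0$.

Near a normal crossing double point of $X_0$, the family is analytically of the form
\begin{equation}\label{eq:double}
xy=t^l u(w,t),\qquad l\geq1,\quad u(w,0)\not\equiv0 .
\end{equation}
It is log smooth and saturated where $u\neq0$. We let $U\subset X$ be the union of the smooth locus of $f$ and the double points with $u\neq0$. Its complement is finite, so $f$ is a generically log smooth family. Over a small disc, we are in case (B) of Section~\ref{sec:exp}.

Let $\nu\colon\ol X\to X_0$ be the normalization, and let $D\subset\ol X$ be the conductor. The pair $(\ol X,D)$ is log canonical, and over $U_0$ we have
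\begin{equation}\label{eq:normalization}
\nu^*\Omega^1_{U_0/S_0}=\Omega^1_{\ol X}(\log D).
\end{equation}
A section of $\Omega^1_{U_0/S_0}$ has opposite residues at the two points of $D$ above a double point. If it is closed, these residues are locally constant along $D$.

\begin{definition}
A point $x\in X_0$ is a \emph{vertex} if, for some $n\geq3$, the analytic germ $(X_0,x)$ is the union of the coordinate planes $P_i\subset\C^n$ with coordinates $x_i,x_{i+1}$, for $i\in\Z/n$. Let $C_i=P_{i-1}\cap P_i$ be the $x_i$-axis. By \eqref{eq:normalization}, the forms $\dlog x_{i-1}$ on $P_{i-1}$ and $\dlog x_{i+1}$ on $P_i$ restrict to sections of $\Omega^1_{U_0/S_0}$ on $C_i-\{x\}$. Their sum is an ordinary holomorphic form $\eta_i$ on this punctured curve. Let $m_i$ be its residue at $x$. The vertex is \emph{nondegenerate} if the equations
\begin{equation}\label{eq:vertex}
r_{i-1}+r_{i+1}=m_ir_i\qquad(i\in\Z/n)
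\end{equation}
have no nonzero solution.
\end{definition}

If $X$ is given along $C_i-\{x\}$ by $x_{i-1}x_{i+1}=t^lu$ with $u$ invertible, then $\eta_i=\dlog(u|_{C_i})$.

\begin{example}\label{ex:vertices}
\begin{enumerate}[(i)]
\item Consider $x_1x_2x_3=t\,u(x_1,x_2,x_3,t)$, and suppose that the restriction of $u$ to $C_i$ vanishes at the origin to an order $k_i$ with $0<k_i<\infty$. We call this a triple point of \emph{type} $(k_1,k_2,k_3)$. Here $m_i=k_i-1$, and \eqref{eq:vertex} reads $r_1+r_2+r_3=k_ir_i$. The vertex is degenerate exactly when $\sum1/k_i=1$. Up to order, this means that the type is $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$.
\item Consider the mirror family of a Looijenga pair $(Y,D_1+\dots+D_n)$ with $n\geq3$ \cite{GHK}, restricted to a one-parameter family through the torus-fixed point of its base. Its equations along $C_i$ are $x_{i-1}x_{i+1}=t^{l_i}x_i^{-D_i^2}u_i$ with $u_i\equiv1$ modulo $t$. So $m_i=-D_i^2$, and the vertex is nondegenerate exactly when $\det(D_i\cdot D_j)\neq0$.
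\end{enumerate}
\end{example}

The triple point of type $(1,1,1)$ in the family $xyzw=t((x+y+z)w^3+x^4+y^4+z^4)$ is not toroidal, and neither is the vertex of the mirror to a cubic surface \cite[\S1]{FZ}. Both are nondegenerate.

\begin{theorem}[Degenerations of surfaces]\label{thm:surfaces}
The complex $W^\bullet_{X/S}$ is cffc if every point of $X_0$ is of exponential type. The following points are of exponential type:
\begin{enumerate}[(i)]
\item points at which $f$ has a centred local model, such as the points of $U_0$;
\item normal points of $X_0$ other than simple elliptic singularities;
\item normal crossing double points and pinch points of $X_0$;
\item nondegenerate vertices.
\end{enumerate}
\end{theorem}

The proof uses two lemmas. Let $\beta$ be the irregularity $h^1(X_s,\cO_{X_s})$ of a smooth fibre. Since $X_0$ is Du Bois \cite[Corollary 6.32]{Kol}, the maps $H^q(X_0,\C)\to H^q(X_0,\cO_{X_0})$ are surjective, and the sheaves $R^qf_*\cO_X$ are locally free \cite{DJ}. In particular, $h^1(X_0,\cO_{X_0})=\beta$.

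\begin{lemma}\label{lem:criterion}
The complex $W^\bullet_{X/S}$ is cffc if and only if $h^0(X_0,W^1_{X_0})\leq\beta$.
\end{lemma}

\begin{proof}
The sheaves $W^p_{X/S}$ are reflexive, and hence flat over $S$. We have $W^0_{X/S}=\cO_X$. We also have $W^2_{X/S}=\omega_{X/S}$, since both sides are reflexive and agree on the smooth locus of $f$. By duality, the sheaves $R^qf_*\omega_{X/S}$ are locally free as well.

Put $\cA:=W^1_{X/S}\otimes\cO_{X_0}$. This sheaf has depth at least one at closed points, so $\cA\subset W^1_{X_0}$. Serre duality on the Cohen--Macaulay surface $X_0$ and the wedge product on $U_0$ give
\[
H^2(X_0,\cA)^\vee=\Hom(\cA,\omega_{X_0})=H^0(U_0,\Omega^1_{U_0/S_0})=H^0(X_0,W^1_{X_0}).
\]
On a smooth fibre, $h^0(\Omega^1)=h^2(\Omega^1)=\beta$. So the inequality in the lemma is necessary.

Conversely, assume it. By semicontinuity, $h^0(\cA)=h^2(\cA)=\beta$. The Euler characteristic is constant, so $h^1(\cA)$ takes the generic value too. By Grauert's theorem, all the sheaves $R^qf_*W^p_{X/S}$ are locally free and commute with base change. The differentials of \eqref{eq:ss} vanish over $S-\{0\}$ by \cite{Del68}, and hence everywhere.
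\end{proof}

We use the extension theorem \cite[Theorem 1.5]{GKKP} in the following form. Let $\widetilde X\to\ol X$ be a log resolution of the log canonical pair $(\ol X,D)$. Then a section of $\Omega^1_{\ol X}(\log D)$ defined outside a finite set extends to a form on $\widetilde X$ with log poles along the exceptional curves and the strict transform of $D$. Analytic germs are generated by algebraic sections of this reflexive sheaf, so the statement holds for them as well.

\begin{lemma}\label{lem:exact}
Suppose that $x\in X_0$ is not a simple elliptic singularity. Let $\alpha$ be a closed analytic germ of $W^1_{X_0}$ at $x$ whose residues along $D$ vanish. Then $\alpha$ is exact.
\end{lemma}

\begin{proof}
Let $\ol x\in\nu^{-1}(x)$. Choose a log resolution whose fibre $E=\bigcup E_i$ over $\ol x$ is a curve. By the classification of log canonical surface pairs \cite[\S4.1]{KM}, all $E_i$ are rational.

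The form $\nu^*\alpha$ extends to a closed form near $E$ with log poles along $E$ only. Its residues $c_i$ along the $E_i$ are constants. The divisor $\sum c_iE_i$ of residues of a closed form has zero cohomology class, so $\sum_ic_iE_i\cdot E_j=0$ for all $j$. The intersection matrix is negative definite, and thus all $c_i$ vanish. The form is therefore holomorphic, and it restricts to zero on each rational curve $E_i$. Its local primitives are locally constant on $E$. Those that vanish on $E$ glue to a primitive near $E$. We obtain a holomorphic function $h$ on $\ol X$ near $\nu^{-1}(x)$ which vanishes on $\nu^{-1}(x)$ and satisfies $dh=\nu^*\alpha$.

At a point of $U_0$ of the form \eqref{eq:double}, write $\alpha=a\dlog x+b\,dw$. The function $a$ vanishes on the double curve, so $dh$ restricts to $b\,dw$ on both sheets of $D$. The difference between the values of $h$ on the two sheets is thus locally constant on $D-\nu^{-1}(x)$. It tends to zero at $\nu^{-1}(x)$, so it vanishes. Hence $h$ descends to a punctured neighbourhood of $x$ in $X_0$. It extends over $x$ because $X_0$ is Cohen--Macaulay.
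\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
Assume that every point is of exponential type. We verify the inequality in Lemma~\ref{lem:criterion}.

By Lemma~\ref{lem:injective}, $\psi_0$ is bijective on $\cH^0$ and on $\cH^1$. Hence the composite
\[
\HH^1(X_0,\cK_\C)\longrightarrow M:=\HH^1(X_0,W^\bullet_{X/S})\longrightarrow\HH^1(X_0,W^\bullet_{X_0})
\]
is bijective. The module $M$ is the analytic stalk of $R^1f_*W^\bullet_{X/S}$ at $0$, so it is finitely generated of rank $2\beta$ over $\C\{t\}$. Its submodule killed by $t$ is the cokernel of
\[
\HH^0(X_0,W^\bullet_{X/S})\longrightarrow\HH^0(X_0,W^\bullet_{X/S}/t).
\]
The target consists of locally constant functions, which lift. Thus $M$ is free. As $M/tM$ surjects onto $\HH^1(X_0,W^\bullet_{X_0})$, we obtain
\begin{equation}\label{eq:bound}
\dim\HH^1(X_0,W^\bullet_{X_0})\leq2\beta .
\end{equation}

A global section of $W^1_{X_0}$ extends to a form with log poles on a projective log resolution of $(\ol X,D)$. It is therefore closed \cite[Corollaire 3.2.14]{Del71}. Since global functions on $X_0$ are locally constant, $H^0(X_0,W^1_{X_0})$ injects into the kernel of
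\[
\HH^1(X_0,W^\bullet_{X_0})\longrightarrow H^1(X_0,\cO_{X_0}).
\]
This map is surjective, because its composite with $H^1(X_0,\C)\to\HH^1(X_0,W^\bullet_{X_0})$ is surjective. Its target has dimension $\beta$. By \eqref{eq:bound}, we have $h^0(X_0,W^1_{X_0})\leq\beta$, as required.

We turn to the list. Case (i) is Proposition~\ref{prop:poincare}. In the other cases, Lemma~\ref{lem:exact} reduces us to showing that a closed germ $\alpha$ has no residues along $D$. In case (ii), $D$ is empty. At a pinch point, the punctured germ of $D$ is connected, so the constant residue equals its negative and is zero.

Consider a double point \eqref{eq:double}. By (i), we may assume that $u(w,0)$ vanishes to some order $k>0$. Modulo holomorphic forms, $\alpha$ equals $r\dlog x$ on the plane $y=0$ and $-r\dlog y$ on the plane $x=0$, for a constant $r$. The two expressions agree on the punctured double curve, where $\dlog x+\dlog y=\dlog u(w,0)$. Taking residues at $w=0$ gives $rk=0$.

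Finally, consider a vertex. The residues on the two sheets above $C_i$ are opposite, so there are constants $r_i$ such that
\[
\alpha|_{P_i}=r_{i+1}\dlog x_i-r_i\dlog x_{i+1}+(\text{a holomorphic form}).
\]
The forms on $P_{i-1}$ and $P_i$ agree on $C_i-\{x\}$. This says that $(r_{i-1}+r_{i+1})\dlog x_i-r_i\eta_i$ is holomorphic at $x$. Taking residues gives \eqref{eq:vertex}, so all $r_i$ vanish if the vertex is nondegenerate.
\end{proof}

\begin{corollary}
Suppose that $X_0$ has normal crossings and that $X$ has isolated singularities. If no triple point has type $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, then $W^\bullet_{X/S}$ is cffc.
\end{corollary}

\begin{proof}
At a triple point, $X$ has an equation $x_1x_2x_3=tu$. The function $u$ does not vanish identically on any $C_i$, since $X$ would otherwise be singular along it. If $u(0)\neq0$, the family is semistable at this point. Otherwise Example~\ref{ex:vertices}(i) applies. The claim now follows from Theorem~\ref{thm:surfaces}.
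\end{proof}

Felten and Zach showed by example that $W^\bullet_{X/S}$ is not always cffc \cite{FZ}. The next two families show that simple elliptic points and degenerate vertices cannot simply be added to the list in Theorem~\ref{thm:surfaces}.

\begin{example}
Consider the degenerations of cubic surfaces in $\PP^3$ given, near $t=0$, by
\[
x_1^3+x_2^3+x_3^3=tw^3\qquad\text{and}\qquad x_1x_2x_3=t(x_1^3+x_2^3+x_3^3+tw^3).
\]
Both have $\beta=0$. In the first, $X_0$ is a cone over an elliptic curve, whose holomorphic form pulls back to a nonzero section of $W^1_{X_0}$. In the second, $X_0$ has a triple point of type $(3,3,3)$, with $\eta_i=2\dlog x_i$ in the chart $w=1$. The forms $\dlog(x_i/x_{i+1})$ on the planes $P_i$ agree along the double lines and have no pole along $w=0$. They define a nonzero section of $W^1_{X_0}$. By Lemma~\ref{lem:criterion}, neither family is cffc.
\end{example}

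We close with a remark on higher dimensions. The proof of Theorem~\ref{thm:surfaces} uses $\cK$ only in degrees at most one, and it recovers the other Hodge sheaves from duality and the Euler characteristic. In relative dimension three or more, this no longer controls all the Hodge sheaves, and the non-toroidal case of the question in \cite{FZ} remains open there.

\end{document}
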